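\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\pen{{\mathrm{pen}}}
\def\1{\mathbf{1}}

\begin{document}
\title[A short proof of an oracle inequality]{A short proof of the
oracle inequality for the conditional intensity of marker-dependent
counting processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comte, Ga\"iffas and Guilloux proved an oracle inequality for a
penalized least-squares estimator of the intensity of a counting
process with covariates. We give a short and self-contained proof of
their theorem, with the same estimator and the same assumptions. The
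Bernstein inequality and the chaining argument are replaced by one
application of Jensen's inequality to a Gaussian average of
exponential martingales. The proof treats all bases at once and gives
an explicit constant in the penalty.
\end{abstract}
\maketitle

\noindent {\it AMS subject classification}. 62N02, 62G05.

\noindent {\it Keywords}. Counting process. Conditional intensity.
Model selection. Oracle inequality.

\section{Introduction}
\label{sec:intro}

Counting processes are the usual language for data on the occurrence
of events over time, see \cite{ABGK}. We are concerned with the case
where the rate of the events depends on a covariate. On a filtered
probability space satisfying the usual conditions, consider a real
$\mathcal F_0$-measurable covariate $X$, a nonnegative predictable
process $Y$, and a counting process $N$ whose compensator is
\begin{equation*}
\Lambda(t)=\int_0^t\alpha(X,z)Y(z)\,dz .
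\end{equation*}
Thus $M=N-\Lambda$ is a martingale. The deterministic function
$\alpha\geq0$ has to be recovered from $n\geq2$ independent copies
$(X_i,N^i,Y^i)$ of $(X,N,Y)$, observed on the time interval $[0,1]$.

\begin{Example}
Let a lifetime $T$ and a censoring time $C$ be independent given $X$.
With $N(t)=\1(T\leq t\wedge C)$ and $Y(t)=\1(T\wedge C\geq t)$, the
function $\alpha$ is the conditional hazard rate of $T$. Cox processes
and transition counts of Markov processes also fit the model, and for
them $N(1)$ is in general unbounded.
\end{Example}

\cite{CGG} estimate $\alpha$ by model selection. Their main result is
an oracle inequality (Theorem~1 there; we refer throughout to the 2008
version), from which they deduce adaptive rates over anisotropic Besov
spaces. The difficulty is to control the supremum of a martingale
empirical process over the unit ball of a model. For this they prove
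Bennett and Bernstein inequalities and run the $L^2$--$L^\infty$
chaining of \cite{BBM}, with a separate computation for each type of
basis. They also need an entrywise study of the Gram matrix, and
Burkholder's inequality.

Related works rely on tools of similar weight. The problem without
covariates is treated by \cite{RB}, using a concentration inequality
for suprema of counting processes. \cite{GG} study the present model
by generic chaining. For the Cox model, \cite{GLT} combine the
inequalities of Bernstein and Talagrand with chaining in the manner of
\cite{Baraud}.

The aim of this paper is to prove the theorem of \cite{CGG} without
any of these tools. We average the exponential martingale of the
counting process over a Gaussian law on the model, translate this law
in the direction where the supremum is reached, and apply Jensen's
inequality. Everything then reduces to the Laplace transform of one
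real Gaussian variable. The same martingale takes the place of
Burkholder's inequality, and the Gram matrix is handled in one step,
as a sum of bounded vectors.

The translation of a Gaussian law is the PAC-Bayesian device that
\cite{CG} use for the mean of independent random vectors, and theirs
is the argument closest to ours. Gaussian averages of exponential
martingales are classical, see \cite{PKL}, and \cite{Ziemann} uses the
PAC-Bayesian method for Bernstein bounds on vector martingales. More
recently, \cite{Janz} obtained self-normalized Bennett inequalities
that cover marked point processes, through a log-determinant potential
and It\^o's formula. They are finer than what is needed here, and we
do not use them. The reduction of an oracle inequality to a maximal
inequality is standard, and we follow \cite{CGG} for it. Our
contribution is the short route to the three estimates that this
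reduction requires.

Section~\ref{procedure} recalls the estimator and the assumptions.
Section~\ref{results} states the oracle inequality, together with an
extension to larger models. The proof occupies
Sections~\ref{proofs}, \ref{sec:deviation} and~\ref{auxiliary}. The
rates of convergence and the lower bound of \cite{CGG} are not
revisited.

\section{Description of the procedure}
\label{procedure}

The definitions and assumptions of this section are those of
\cite{CGG}.

\subsection{The contrast}

Estimation takes place on $A=[0,1]^2$. Functions on $A$ are extended
by zero outside $A$, and $\alpha_A:=\alpha\1(A)$. We write $\|\cdot\|$
for the norm of $L^2(A,dx\,dz)$ and $\|\cdot\|_{\infty,A}$ for the
supremum norm on $A$. For a bounded measurable function $h$ on $A$,
put
\begin{equation*}
\|h\|_n^2:=\frac1n\sum_{i=1}^n\int_0^1h^2(X_i,z)Y^i(z)\,dz,\qquad
\nu_n(h):=\frac1n\sum_{i=1}^n\int_0^1h(X_i,z)\,dM^i(z),
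\end{equation*}
where $M^i=N^i-\Lambda^i$ and all integrals are pathwise. The contrast
is
\begin{equation}\label{contrast}
\begin{split}
\gamma_n(h)&:=\|h\|_n^2-\frac2n\sum_{i=1}^n\int_0^1h(X_i,z)\,dN^i(z)\\
&\phantom{:}=\|h-\alpha_A\|_n^2-\|\alpha_A\|_n^2-2\nu_n(h).
\end{split}
\end{equation}

\subsection{Assumptions and notations}

\begin{itemize}
\item $(\mathcal A1)$ $X$ has a density $f_X$, which is bounded on
$[0,1]$.
\item $(\mathcal A2)$ The function $f(x,z):=\E(Y(z)\mid X=x)f_X(x)$
satisfies $f\geq f_0>0$ on $A$.
\item $(\mathcal A3)$ $\|\alpha\|_{\infty,A}<\infty$.
\item $(\mathcal A4)$ $Y$ is bounded by a constant $C_Y$.
\item $(\mathcal A5)$ An estimator $\hat f_0$ is given, with
$\P(|\hat f_0-f_0|>f_0/2)\leq C_k/n^k$ for every integer $k\geq1$.
\end{itemize}
As in \cite{CGG} we take $C_Y=1$; another value would only change the
constant $C'$ below. We set
$\|h\|_\mu^2:=\E\|h\|_n^2=\iint_Ah^2f$, so that
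\begin{equation}\label{norms}
f_0\|h\|^2\leq\|h\|_\mu^2\leq\|f\|_{\infty,A}\|h\|^2 .
\end{equation}
The Euclidean norm and scalar product are written $|u|$ and
$u\cdot v$.

\subsection{The estimator}

The models are the spaces $S_m=F_{m_1}\otimes H_{m_2}$, for
$m=(m_1,m_2)\in\mathcal M_n$. Here $F_{m_1}$ and $H_{m_2}$ are spaces
of bounded measurable functions on $[0,1]$, of dimensions $D_{m_1}$
and $D_{m_2}$, and we put $D_m:=D_{m_1}D_{m_2}$. Let $G_m$ be the
matrix of the quadratic form $\|\cdot\|_n^2$ in a
$\|\cdot\|$-orthonormal basis of $S_m$. Its least eigenvalue is
$\min\mathrm{Sp}(G_m)=\min\{\|h\|_n^2:h\in S_m,\ \|h\|=1\}$. On the
event
\begin{equation*}
\hat\Gamma_m:=\big\{\min\mathrm{Sp}(G_m)\geq
\max(\hat f_0/3,\,n^{-1/2})\big\},
\end{equation*}
let $\hat\alpha_m$ be the minimizer of $\gamma_n$ over $S_m$. Outside
this event, let $\hat\alpha_m=0$. The estimator of $\alpha$ is
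$\hat\alpha_{\hat m}$, where
\begin{equation*}
\hat m=\argmin_{m\in\mathcal M_n}
\big(\gamma_n(\hat\alpha_m)+\pen(m)\big).
\end{equation*}

\subsection{Assumptions on the models}

\begin{itemize}
\item $(\mathcal M1)$
$\mathcal D_n^{(i)}:=\max_mD_{m_i}\leq n^{1/4}/\sqrt{\log n}$ for
$i=1,2$.
\item $(\mathcal M2)$ For some constants $\phi_1,\phi_2$, all
$u\in F_{m_1}$ and $v\in H_{m_2}$ satisfy
$\sup u^2\leq\phi_1D_{m_1}\int u^2$ and
$\sup v^2\leq\phi_2D_{m_2}\int v^2$.
\item $(\mathcal M3)$ $F_{m_1}\subset F_{m_1'}$ whenever
$D_{m_1}\leq D_{m_1'}$, and likewise for the $H_{m_2}$. One model
$\mathcal S_n$ contains all the others, and its dimension $N_n$ is at
most $\sqrt{n/\log n}$.
\end{itemize}
By $(\mathcal M3)$, a model is determined by the pair
$(D_{m_1},D_{m_2})$. We list each model only once in $\mathcal M_n$.

\section{Main results}
\label{results}

\subsection{Oracle inequality}

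Write $d(h,S):=\inf_{g\in S}\|h-g\|$.

\begin{thm}[\citealp{CGG}]\label{main}
Assume $(\mathcal A1)$--$(\mathcal A5)$ and
$(\mathcal M1)$--$(\mathcal M3)$, and take
\begin{equation*}
\pen(m):=K_0(1+\|\alpha\|_{\infty,A})\frac{D_{m_1}D_{m_2}}n,
\qquad K_0\geq72.
\end{equation*}
Then
\begin{equation}\label{risk}
\E\|\alpha_A-\hat\alpha_{\hat m}\|^2\leq
C\inf_{m\in\mathcal M_n}\big\{d^2(\alpha_A,S_m)+\pen(m)\big\}
+\frac{C'}n,
\end{equation}
where $C=2+32\max(1,\|f\|_{\infty,A})/f_0$, and $C'$ depends only on
$\phi_1$, $\phi_2$, $\|\alpha\|_{\infty,A}$, $f_0$ and the constant
$C_6$ of $(\mathcal A5)$.
\end{thm}

\begin{remark}
In \cite{CGG}, $K_0$ is an unspecified numerical constant. The
constants of $(\mathcal A5)$ also enter $C'$ there, but are left
implicit in the statement.
\end{remark}

\subsection{Larger models}

\cite{CGG} point out that the bounds on the dimensions can be relaxed
when the bases are localized. The present proof covers the relaxed
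range with no localization.

\begin{prop}\label{large}
Theorem~\ref{main} remains true when the bounds in $(\mathcal M1)$ and
$(\mathcal M3)$ are replaced by $\mathcal D_n^{(i)}\leq\sqrt{n/\log n}$
and $N_n\leq n/\log n$.
\end{prop}

This complement is proved in Section~\ref{sec:large} with the matrix
Chernoff inequality. It plays no part in the proof of
Theorem~\ref{main}.

\section{Proof of the main result}
\label{proofs}

From now on, $c$ denotes a constant that may change from line to line
and depends only on the quantities allowed for $C'$. Put
\begin{equation*}
a:=1+\|\alpha\|_{\infty,A},\qquad b^2:=\phi_1\phi_2N_n/f_0 .
\end{equation*}
Applying $(\mathcal M2)$ in each variable, and then \eqref{norms}, we
get
\begin{equation}\label{sup}
\|h\|_{\infty,A}^2\leq\phi_1\phi_2N_n\|h\|^2\leq b^2\|h\|_\mu^2
\qquad\text{for all }h\in\mathcal S_n.
\end{equation}
Hence any $\|\cdot\|_\mu$-orthonormal family
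$\Phi=(\Phi_1,\dots,\Phi_D)$ in $\mathcal S_n$ satisfies, at every
point,
\begin{equation}\label{Phi}
|\Phi(x,z)|=\sup_{|u|=1}u\cdot\Phi(x,z)\leq b .
\end{equation}
For a subspace $V$ of $\mathcal S_n$, let
$\chi(V):=\sup\{\nu_n(h):h\in V,\ \|h\|_\mu\leq1\}$. Finally, let
\begin{equation*}
\Delta:=\Big\{\tfrac12\|h\|_\mu^2\leq\|h\|_n^2\leq\tfrac32\|h\|_\mu^2
\ \text{ for all }h\in\mathcal S_n\Big\}.
\end{equation*}

We need three estimates, which are proved in
Sections~\ref{sec:deviation} and~\ref{auxiliary}. They use no bound on
the dimensions other than the one they state.

\begin{prop}\label{maximal}
If $n\geq4b^2$, then for every subspace $V$ of $\mathcal S_n$ of
dimension $D\geq1$,
\begin{equation*}
\E\Big[\Big(\chi^2(V)-\frac{9aD}n\Big)_+\1(\Delta)\Big]
\leq\frac{27a}n\,e^{-\sqrt D/2}.
\end{equation*}
\end{prop}

\begin{prop}\label{moment}
If $N_n\leq n$, then $\E\|\alpha_A-\hat\alpha_{\hat m}\|^4\leq cn^4$.
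\end{prop}

\begin{prop}\label{gram}
We have $\P(\Delta^\complement)\leq2\exp(-n/(32b^4))$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
By $(\mathcal M1)$ we have $N_n\leq\sqrt n/\log n$. So
$n\geq\max(4b^2,4/f_0^2)$ as soon as
$n\geq n_0=n_0(\phi_1,\phi_2,f_0)$. For $n<n_0$,
Proposition~\ref{moment} bounds the risk by $cn_0^3/n$. We may
therefore assume $n\geq n_0$.

Let $\mathcal E:=\Delta\cap\{\hat f_0\leq3f_0/2\}$. Since
$n/b^4\geq(f_0\log n)^2/(\phi_1\phi_2)^2$, Proposition~\ref{gram} and
$(\mathcal A5)$ give $\P(\mathcal E^\complement)\leq cn^{-6}$. By
Proposition~\ref{moment} and the Cauchy--Schwarz inequality,
\begin{equation}\label{bad}
\E\big[\|\alpha_A-\hat\alpha_{\hat m}\|^2\1(\mathcal E^\complement)\big]
\leq c/n .
\end{equation}

We now work on $\mathcal E$. There, every model satisfies
$\min\mathrm{Sp}(G_m)\geq f_0/2\geq\max(\hat f_0/3,n^{-1/2})$, so that
$\hat\alpha_m$ minimizes $\gamma_n$ over $S_m$. Fix $m$, let
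$\alpha_m$ be the $\|\cdot\|$-projection of $\alpha_A$ on $S_m$, and
put $h:=\hat\alpha_{\hat m}-\alpha_m$. We have
$\gamma_n(\hat\alpha_{\hat m})+\pen(\hat m)\leq
\gamma_n(\alpha_m)+\pen(m)$, and so, by \eqref{contrast},
\begin{equation}\label{basic}
\begin{split}
\tfrac14\|h\|_\mu^2\leq\tfrac12\|h\|_n^2
&\leq\|\hat\alpha_{\hat m}-\alpha_A\|_n^2+\|\alpha_m-\alpha_A\|_n^2\\
&\leq2\|\alpha_m-\alpha_A\|_n^2+2\nu_n(h)+\pen(m)-\pen(\hat m).
\end{split}
\end{equation}
Introduce
\begin{equation*}
R:=\sum_{m'\in\mathcal M_n}
\Big(\chi^2(S_m+S_{m'})-\frac{9a(D_m+D_{m'})}n\Big)_+ .
\end{equation*}
Since $h\in S_m+S_{\hat m}$ and $K_0\geq72$,
\begin{equation*}
2\nu_n(h)\leq\tfrac18\|h\|_\mu^2+8\chi^2(S_m+S_{\hat m})
\leq\tfrac18\|h\|_\mu^2+\pen(m)+\pen(\hat m)+8R .
\end{equation*}
Together with \eqref{basic}, this gives
$\|h\|_\mu^2\leq16\big(\|\alpha_m-\alpha_A\|_n^2+\pen(m)+4R\big)$ on
$\mathcal E$. The dimension of $S_m+S_{m'}$ lies between $D_{m'}$ and
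$D_m+D_{m'}$, so Proposition~\ref{maximal} yields
\begin{equation*}
\E[R\,\1(\Delta)]\leq\frac{27a}n\sum_{j,k\geq1}e^{-\sqrt{jk}/2}
\leq\frac cn,
\end{equation*}
the general term of the series being $O((jk)^{-2})$. Finally,
$\|\alpha_A-\hat\alpha_{\hat m}\|^2\leq
2\|\alpha_A-\alpha_m\|^2+2\|h\|_\mu^2/f_0$. Taking expectations and
using \eqref{norms}, we obtain
\begin{equation*}
\E\big[\|\alpha_A-\hat\alpha_{\hat m}\|^2\1(\mathcal E)\big]\leq
\Big(2+\frac{32\|f\|_{\infty,A}}{f_0}\Big)d^2(\alpha_A,S_m)
+\frac{32}{f_0}\pen(m)+\frac cn .
\end{equation*}
Adding \eqref{bad} and minimizing over $m$ proves \eqref{risk}.
\end{proof}

\section{Exponential and maximal inequalities for the empirical process}
\label{sec:deviation}

\subsection{Exponential inequality}

Let $\kappa(x):=e^x-1-x\geq0$. The following fact is classical, see
\cite{ABGK}.

\begin{lem}\label{expo}
For every bounded measurable function $h$ on $A$, the variable
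\begin{equation*}
L(h):=\exp\Big(n\nu_n(h)-\sum_{i=1}^n\int_0^1
\kappa\big(h(X_i,z)\big)\,d\Lambda^i(z)\Big)
\end{equation*}
satisfies $\E L(h)\leq1$.
\end{lem}

\begin{proof}
The process $H_t:=h(X,t)$ is bounded and predictable. Let
\begin{equation*}
L_t:=\exp\Big(\int_0^tH\,dN-\int_0^t(e^H-1)\,d\Lambda\Big).
\end{equation*}
Looking at the jump times of $N$ and between them, we see that
$dL_t=L_{t-}(e^{H_t}-1)\,dM_t$. Thus $(L_t)$ is a nonnegative local
martingale with $L_0=1$, and $\E L_1\leq1$ by Fatou's lemma. The
variable $L(h)$ is the product of $n$ independent copies of $L_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{maximal} (maximal inequality via
a Gaussian average)}

Let $\Phi=(\Phi_1,\dots,\Phi_D)$ be a $\|\cdot\|_\mu$-orthonormal
basis of $V$. For $\theta\in\mathbb R^D$, put
\begin{equation*}
h_\theta:=\frac{\theta\cdot\Phi}{\sqrt{na}},\qquad\text{and let}\quad
\xi:=\sqrt{\frac na}\,\big(\nu_n(\Phi_j)\big)_{1\leq j\leq D}.
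\end{equation*}
Then $n\nu_n(h_\theta)=\theta\cdot\xi$ and $\chi^2(V)=a|\xi|^2/n$. Let
$\pi$ be the Gaussian law $\mathcal N(0,\sigma^2I_D)$ with
$\sigma^2=1/\sqrt D$, and define
\begin{equation*}
W:=\int L(h_\theta)\,\pi(d\theta).
\end{equation*}
By Lemma~\ref{expo} and Tonelli's theorem, $\E W\leq1$.

We bound $W$ from below, path by path. Fix an outcome in $\Delta$, and
a unit vector $u$ such that $u\cdot\xi=|\xi|$. Translating the
variable of integration by $u$ gives
\begin{equation*}
W=\int L(h_{u+\theta})
\exp\Big(-\frac{1+2u\cdot\theta}{2\sigma^2}\Big)\,\pi(d\theta).
\end{equation*}
Since $\pi$ is centered, Jensen's inequality yields
\begin{equation}\label{jensen}
\log W\geq|\xi|-\frac{\sqrt D}2-\sum_{i=1}^n\int_0^1
\Big[\int\kappa\big(h_{u+\theta}(X_i,z)\big)\,\pi(d\theta)\Big]
d\Lambda^i(z).
\end{equation}
At a given point $(X_i,z)$, the value of $h_{u+\theta}$ is, under
$\pi$, a real Gaussian variable with mean $p=u\cdot\Phi/\sqrt{na}$ and
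variance $v=\sigma^2|\Phi|^2/(na)$. By \eqref{Phi} and $n\geq4b^2$, we
have $|p|\leq1/2$ and $v\leq1/4$. The bracket in \eqref{jensen} is
therefore equal to
\begin{equation*}
e^{p+v/2}-1-p=\kappa(p)+(e^{p+v/2}-e^p)
\leq p^2+\tfrac12e^{5/8}v\leq p^2+v .
\end{equation*}
It vanishes unless $X_i\in[0,1]$, in which case
$d\Lambda^i(z)\leq aY^i(z)\,dz$. So the sum in \eqref{jensen} is at
most
\begin{equation*}
\|u\cdot\Phi\|_n^2+\sigma^2\sum_{j=1}^D\|\Phi_j\|_n^2
\leq\tfrac32\big(1+\sqrt D\big),
\end{equation*}
by the definition of $\Delta$. We have proved that
\begin{equation}\label{key}
|\xi|\leq2\sqrt D+\tfrac32+\log W\qquad\text{on }\Delta .
\end{equation}

If $y:=|\xi|-3\sqrt D$ is positive, then
$|\xi|^2-9D=6\sqrt D\,y+y^2\leq6\sqrt D\,e^y$. By \eqref{key}, and
since $\sqrt D\leq e^{\sqrt D/2}$, it follows that
\begin{equation*}
(|\xi|^2-9D)_+\1(\Delta)\leq6e^{3/2}\sqrt D\,e^{-\sqrt D}\,W
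\leq27e^{-\sqrt D/2}\,W .
\end{equation*}
It remains to take expectations and to multiply by $a/n$. \qed

\begin{remark}
No bound on the supremum norm of the perturbation $h_\theta$ is needed,
because the compensator in \eqref{jensen} involves its values one
point at a time. This is why the $L^\infty$ geometry of the models,
which drives the chaining argument, enters only through \eqref{Phi}.
\end{remark}

\section{Proofs of the auxiliary results}
\label{auxiliary}

\subsection{Proof of Proposition~\ref{moment}}

Let $\bar N:=n^{-1}\sum_iN^i(1)\1(X_i\in[0,1])$ and
$g:=\hat\alpha_{\hat m}$. If $g\neq0$, then $\hat\Gamma_{\hat m}$
holds and $t\mapsto\gamma_n(tg)$ is minimal at $t=1$. With
\eqref{sup}, this gives
\begin{equation*}
\frac{\|g\|^2}{\sqrt n}\leq\|g\|_n^2
=\frac1n\sum_{i=1}^n\int_0^1g(X_i,z)\,dN^i(z)
\leq\sqrt{\phi_1\phi_2N_n}\,\|g\|\,\bar N .
\end{equation*}
In all cases, therefore,
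$\|\alpha_A-g\|\leq a+\sqrt{\phi_1\phi_2}\,n\bar N$. Lemma~\ref{expo}
with $h=\1(A)/n$ gives
$\E e^{\bar N}\leq\exp(na(e^{1/n}-1))\leq e^{2a}$. Hence
$\E\bar N^4\leq24e^{2a}$, and the result follows. \qed

\subsection{Proof of Proposition~\ref{gram}}

We use Hoeffding's inequality for vectors, see \cite{KS} and
\cite{Pinelis}, and include its short proof.

\begin{lem}\label{hoeffding}
Let $Z_1,\dots,Z_n$ be independent centered random vectors in a
Euclidean space, with $|Z_i|\leq B$. Then
$\P(|\sum_iZ_i|\geq t)\leq2\exp(-t^2/(2nB^2))$ for all $t>0$.
\end{lem}

\begin{proof}
For $\lambda>0$, the function $s\mapsto\cosh(\lambda\sqrt s)$ is
increasing and convex on $\mathbb R_+$, as its power series shows. For
a fixed vector $x$, we have $|x+Z_i|^2\leq|x|^2+B^2+2x\cdot Z_i$. The
right-hand side lies in the interval $[(|x|-B)^2,(|x|+B)^2]$, and its
mean is the midpoint. Bounding the convex function by its chord, we
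get
\begin{equation*}
\E\cosh(\lambda|x+Z_i|)\leq
\frac{\cosh(\lambda|x|-\lambda B)+\cosh(\lambda|x|+\lambda B)}2
=\cosh(\lambda|x|)\cosh(\lambda B).
\end{equation*}
By induction,
$\E\cosh(\lambda|\sum_iZ_i|)\leq\cosh^n(\lambda B)\leq
e^{n\lambda^2B^2/2}$. We conclude by Markov's inequality with
$\lambda=t/(nB^2)$.
\end{proof}

Let $\Phi$ be a $\|\cdot\|_\mu$-orthonormal basis of $\mathcal S_n$,
written as a column, and put
\begin{equation*}
Q_i:=\int_0^1(\Phi\Phi^\top)(X_i,z)\,Y^i(z)\,dz,\qquad
\bar Q:=\frac1n\sum_{i=1}^nQ_i .
\end{equation*}
Then $\E Q_i=I$ and $\|u\cdot\Phi\|_n^2=u^\top\bar Qu$, so that
$\Delta=\{\|\bar Q-I\|_{\mathrm{op}}\leq1/2\}$. The operator norm is
bounded by the Frobenius norm, which is Euclidean. By \eqref{Phi}, the
Frobenius norm of $Q_i$, and hence that of $\E Q_i$, is at most $b^2$.
Lemma~\ref{hoeffding} with $Z_i=Q_i-I$, $B=2b^2$ and $t=n/2$ proves
Proposition~\ref{gram}. \qed

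\medskip
The proof of Theorem~\ref{main} is now complete.

\subsection{Proof of Proposition~\ref{large}}
\label{sec:large}

Under the relaxed bounds we still have $N_n\leq n$, and $n\geq4b^2$
for $n\geq n_0(\phi_1,\phi_2,f_0)$. The proof of Theorem~\ref{main}
thus applies unchanged, once we know that
$\P(\Delta^\complement)\leq cn^{-6}$.

We use the following case of Theorem~1.1 of \cite{Tropp}, obtained
with $\delta=1/2$. If $Q_1,\dots,Q_n$ are independent positive
semidefinite $D\times D$ matrices with $\E Q_i=I$ and
$\|Q_i\|_{\mathrm{op}}\leq\rho$, then their average $\bar Q$ satisfies
\begin{equation*}
\P\big(\|\bar Q-I\|_{\mathrm{op}}>1/2\big)\leq2De^{-n/(10\rho)}.
\end{equation*}
For the matrices $Q_i$ defined above and $h=u\cdot\Phi$,
Assumption~$(\mathcal M2)$ in the variable $x$ gives
\begin{equation*}
u^\top Q_iu\leq\int_0^1h^2(X_i,z)\,dz
\leq\phi_1\mathcal D_n^{(1)}\|h\|^2
\leq\frac{\phi_1\mathcal D_n^{(1)}}{f_0}|u|^2 .
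\end{equation*}
Therefore
$\P(\Delta^\complement)\leq
2n\exp\big(-f_0\sqrt{n\log n}/(10\phi_1)\big)\leq cn^{-6}$. \qed

\end{document}
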